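\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Gid}{G^{\mathrm{id}}}
\newcommand{\GB}{G^{\mathrm{Bog}}}
\newcommand{\eps}{\varepsilon}

\title{Sharp rates for the Gibbs state\\ of the mean-field Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
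We study the mean-field Bose gas on the three-dimensional torus at temperatures comparable to the critical one. Deuchert, Nam and Napi\'orkowski approximated its grand canonical Gibbs state by a mixture of coherent and Bogoliubov states, with a trace norm error $O(N^{-1/48})$. We find the exact order of this error throughout their temperature range. It is $N^{-1/6}$ in the condensed phase and $N^{-2/3}$ in the non-condensed phase, and we determine the crossover at the critical point. In both phases we also compute the leading constant. The interaction only needs to be square integrable, so Coulomb singularities are allowed. Unless the interaction is constant, no other mixture of Bogoliubov states improves on the rate $N^{-1/6}$. The proof compares square roots of Gibbs states by the Feynman--Kac formula and needs no correlation inequalities.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

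\section{Introduction and main results}

\subsection{Background and summary}

Bogoliubov \cite{Bog} described a weakly interacting Bose gas as a classical condensate together with a free gas of quasi-particles. Lee and Yang \cite{LY} proposed that this picture survives when a macroscopic fraction of the particles is thermally excited, provided the coupling is weighted with the condensate fraction. For mean-field systems, Seiringer \cite{Sei} established Bogoliubov's excitation spectrum, and Lewin, Nam, Serfaty and Solovej \cite{LNSS} obtained a trace norm approximation of the Gibbs state at temperatures of order one. For a stronger coupling, the critical point is governed by a nonlinear classical field theory \cite{LNR,FKSS}.

The prediction of Lee and Yang was justified for the mean-field gas by Deuchert, Nam and Napi\'orkowski \cite[Theorem~1]{DNN}. They constructed an explicit state $\Gamma_{\beta,N}$, in which the condensate follows the one-mode $\Phi^4$ distribution of \cite{BDS}, and proved that the Gibbs state $G_{\beta,N}$ satisfies
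\begin{equation}\label{eq:old}
\|G_{\beta,N}-\Gamma_{\beta,N}\|_1\lesssim N^{-1/48}\qquad\text{if}\quad v\ge0,\quad \hat v\ge0,\quad \sum_p(1+|p|)\hat v(p)<\infty .
\end{equation}
Deuchert, Napi\'orkowski and Ruba \cite{DNR} recently deduced a random field approximation from \eqref{eq:old}, with the same rate and the same conditions on the interaction potential $v$. We are not aware of any improvement of \eqref{eq:old}.

In this article we determine how accurate the approximation really is. We prove matching upper and lower bounds for all temperatures covered by \eqref{eq:old}, and we identify the leading term of the error on both sides of the phase transition. The summability condition on $\hat v$ is replaced by $v\in L^2$.

\subsubsection*{Notation}
The symbol $a\lesssim b$ means $a\le Cb$ for large $N$, with $C$ independent of $N$, and $a\sim b$ means $a\lesssim b\lesssim a$. For operators, $\|\cdot\|_1$ is the trace norm and $\|\cdot\|_2$ the Hilbert--Schmidt norm. The $L^2$-norm of a function is $\|\cdot\|$. By $\eps_R$ we denote any quantity that is independent of $N$ and tends to zero as $R\to\infty$.

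\subsection{The many-body quantum model}

Let $\Lambda$ be the unit torus in three dimensions, $\Lambda^*=2\pi\mathbb Z^3$ and $\Lambda_+^*=\Lambda^*\setminus\{0\}$. On the bosonic Fock space $\mathscr F$ over $L^2(\Lambda)$ we consider
\[
\mathcal H_N=\bigoplus_{n\ge0}\Big(\sum_{i=1}^n-\Delta_i+\frac1N\sum_{1\le i<j\le n}v(x_i-x_j)\Big),\qquad
G_{\beta,N}=\frac{e^{-\beta(\mathcal H_N-\mu\cN)}}{\Tr e^{-\beta(\mathcal H_N-\mu\cN)}} .
\]
Here $\cN$ is the number operator and $\mu$ is fixed by $\Tr[\cN G_{\beta,N}]=N$. Our assumption on the real, even function $v$ is
\begin{equation}\label{eq:ass}
v\in L^2(\Lambda),\qquad \hat v\ge0,\qquad\hat v(0)>0,\qquad\text{and either } v\ge0\text{ or }\hat v\in\ell^1(\Lambda^*).
\end{equation}
The last condition only serves to control very large particle numbers. The existence of $\mu$ for large $N$ is part of our proof.

We write $a_p$ for the annihilation operator of the plane wave $e^{\mathrm ip\cdot x}$, $\mathrm d\Upsilon$ for second quantization, and $\rho_p=\mathrm d\Upsilon(e^{-\mathrm ip\cdot x})$. For $I\subset\Lambda^*$ we put $\cN_I=\sum_{p\in I}a_p^*a_p$, and we abbreviate $\cN_0=a_0^*a_0$ and $\cN_+=\cN-\cN_0$.

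\subsubsection*{The ideal Bose gas and the phase transition}
For $v=0$ we denote the Gibbs state by $\Gid$, its expectations by $\langle\cdot\rangle$, and its chemical potential by $\mu_0<0$. Its occupation numbers are
\[
\gamma_p=(e^{\theta_p}-1)^{-1},\qquad\theta_p=\beta(p^2-\mu_0),\qquad N_0=\gamma_0,\qquad N_+=N-N_0 .
\]
Throughout the article we consider the limit
\[
N\to\infty,\qquad\beta N^{2/3}\to\kappa\in(0,\infty).
\]
Let $\kappa_{\mathrm c}=\zeta(3/2)^{2/3}/(4\pi)$. It is well known that $N_0/N\to\lambda=[1-(\kappa_{\mathrm c}/\kappa)^{3/2}]_+$, and that $N_0\sim1$ if $\kappa<\kappa_{\mathrm c}$. If $\kappa=\kappa_{\mathrm c}$, then $N_0$ can have any order between $1$ and $N$.

\subsection{Coherent states and Bogoliubov theory}

We recall the reference state of \cite{DNN}. Write $\mathscr F=\mathscr F_0\otimes\mathscr F_+$, where the first factor carries the mode $p=0$, and let $|z\rangle\in\mathscr F_0$ be the coherent state with $a_0|z\rangle=z|z\rangle$. Let $\GB(z)$ be the Gibbs state at inverse temperature $\beta$ of
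\[
\sum_{p\in\Lambda_+^*}(p^2-\mu_0)a_p^*a_p+\frac{N_0}{2N}\sum_{p\in\Lambda_+^*}\hat v(p)\Big(2a_p^*a_p+\frac{z^2}{|z|^2}a_p^*a_{-p}^*+\frac{\bar z^2}{|z|^2}a_pa_{-p}\Big).
\]
It is a product state over the pairs $\{p,-p\}$. If $N_0<N^{2/3}$, one sets $\Gamma_{\beta,N}=\Gid$. If $N_0\ge N^{2/3}$, one sets
\[
\Gamma_{\beta,N}=\int_{\mathbb C}|z\rangle\langle z|\otimes\GB(z)\,g^{\mathrm{BEC}}(z)\de z,\qquad
g^{\mathrm{BEC}}(z)\propto e^{-\beta(\frac{\hat v(0)}{2N}|z|^4-\mu^{\mathrm{BEC}}|z|^2)},
\]
where $g^{\mathrm{BEC}}$ is a probability density and $\mu^{\mathrm{BEC}}$ is fixed by $\Tr[\cN\Gamma_{\beta,N}]=N$.

The leading error will be expressed through the Bogoliubov field of \cite{DNR}. This is the random distribution $\phi=\phi_1+\mathrm i\phi_2$, where $\phi_1,\phi_2$ are independent, centered, real Gaussian fields on $\Lambda$ without zero mode. Their covariances are the Fourier multipliers $\frac12(p^2+2\lambda\hat v(p))^{-1}$ and $\frac12p^{-2}$. With $\phi^R$ the restriction to momenta $|p|\le R$, put
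\begin{equation}\label{eq:MQC}
\mathsf M_R=\int_\Lambda|\phi^R|^2,\qquad \mathsf Q_R=2\int_\Lambda\phi_1^R\,(v*\phi_1^R),\qquad\mathsf C_R=2\int_\Lambda|\phi^R|^2\,(v*\phi_1^R).
\end{equation}
The series $\sum p^{-4}$ and $\sum\hat v(p)^2p^{-2}k^{-2}(k+p)^{-2}$ converge. By Wick's theorem, the centered variables $\mathsf M_R-\E\mathsf M_R$, $\mathsf Q_R-\E\mathsf Q_R$ and $\mathsf C_R$ therefore converge in $L^2$. We call their limits $\mathsf M$, $\mathsf Q$ and $\mathsf C$.

\subsection{Main results}

\begin{theorem}[Sharp trace norm approximation]\label{thm:rate}
Let $v$ satisfy \eqref{eq:ass}. In the limit $N\to\infty$, $\beta N^{2/3}\to\kappa\in(0,\infty)$ we have
\[
\|G_{\beta,N}-\Gamma_{\beta,N}\|_1\sim\delta,\qquad\text{where}\qquad
\delta=\begin{cases}N^{-1/6}&\text{if }N_0\ge N^{5/6},\\ N_0/N&\text{if }N^{2/3}\le N_0\le N^{5/6},\\ N_0^{1/2}N^{-2/3}&\text{if }N_0\le N^{2/3}.\end{cases}
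\]
\end{theorem}

Away from the critical point we can compute the constant.

\begin{theorem}[Leading order of the error]\label{thm:constant}
Under the assumptions of Theorem~\ref{thm:rate} the following holds.
\begin{enumerate}[label=(\alph*)]
\item Let $\kappa>\kappa_{\mathrm c}$, and let $\xi$ be a standard normal variable independent of $\phi$. Then
\[
\lim_{N\to\infty}\sqrt{\beta N}\,\|G_{\beta,N}-\Gamma_{\beta,N}\|_1=\E\Big|\xi\big(\hat v(0)^{1/2}\mathsf M+\hat v(0)^{-1/2}\mathsf Q\big)+\lambda^{1/2}\mathsf C\Big| .
\]
\item Let $\kappa>\kappa_{\mathrm c}$. With the infimum taken over all states $\Gamma$ that commute with $(-1)^{\cN_+}$,
\[
\lim_{N\to\infty}\sqrt{\beta N}\,\inf_\Gamma\|G_{\beta,N}-\Gamma\|_1=\lambda^{1/2}\,\E|\mathsf C| .
\]
This number is positive unless $v$ is constant.
\item Let $\kappa<\kappa_{\mathrm c}$ and $\Sigma=\sum_{p\in\Lambda^*}\gamma_p(1+\gamma_p)\sim N$. Let $\zeta_p$ be the Fourier coefficients of real white noise on $\Lambda$. Then
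\[
\lim_{N\to\infty}\frac{2N}{\beta\Sigma}\,\|G_{\beta,N}-\Gamma_{\beta,N}\|_1=\E\Big|\sum_{p\in\Lambda^*}\hat v(p)\big(|\zeta_p|^2-1\big)\Big| .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item Every nonzero potential allowed in \eqref{eq:old} satisfies \eqref{eq:ass}. So do all continuous potentials of positive type with $\hat v(0)>0$, whatever their sign. Singular examples are the periodized Yukawa potential and the periodic Coulomb potential, shifted to be nonnegative.
\item Every mixture of states $|z\rangle\langle z|\otimes G_z$ with centered quasi-free $G_z$ commutes with $(-1)^{\cN_+}$. By Theorem~\ref{thm:constant}(b), the rate $N^{-1/6}$ is thus a limit of Bogoliubov theory itself. For non-constant $v$ it cannot be improved by another condensate distribution or another quadratic Hamiltonian.
\item The series in Theorem~\ref{thm:constant}(c) has variance $2\|v\|^2$. Since moments of a second Wiener chaos are comparable \cite[Chapter~5]{Jan}, the limit lies between two universal multiples of $\|v\|$. The $L^2$-norm is therefore the quantity that controls the error.
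\item We do not treat potentials with negative Fourier coefficients, potentials outside $L^2$, or the case $\kappa=\infty$.
\end{enumerate}
\end{remark}

\subsection{Discussion of the proof}

In \cite{DNN}, the estimate \eqref{eq:old} follows from free energy bounds and Pinsker's inequality, and the free energy bounds rest on correlation inequalities for the interacting state. We estimate square roots of states instead, and all our moment computations take place in Gaussian states.

The Gibbs state is proportional to $e^{-(A+V)}$, where $A$ is the free part and $V$ is a multiplication operator. The particles move very little during the imaginary time $\beta$. The Feynman--Kac formula therefore allows us to replace $e^{-(A+V)/2}$ by $e^{-W/2}e^{-A/2}$, where $W$ is $V$ without its very high Fourier modes. The resulting state of Jastrow type approximates $G_{\beta,N}$ up to $o(\delta)$.

Since $e^{-W/2}$ is bounded, we can then decompose the ideal gas into coherent states and replace $W$ by its Bogoliubov approximation using Duhamel's formula. The error is a second moment in a quasi-free state. One more step of the same expansion gives the leading correction, and with it the lower bounds.

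The path representation of the Bose gas goes back to Ginibre \cite{Gin}, and functional integrals are central to \cite{FKSS}. Liang \cite{Lia} uses coherent state representations and kernel comparisons with the free Gibbs state to derive $\Phi^4$ limits. The description of Bogoliubov states by Gaussian random fields, which enters Section~\ref{sec:lowercond}, is developed in \cite{DNR}. The separation of momenta in Lemma~\ref{lem:high} is a standard device in the theory of Bose gases, see e.g.\ \cite{LS}.

\subsection{Organization of the article}

Section~\ref{sec:prep} fixes the scales and recalls two tools. In Section~\ref{sec:jastrow} we pass to the Jastrow state. The upper bound in Theorem~\ref{thm:rate} is proved in Section~\ref{sec:upper}. The lower bound and Theorem~\ref{thm:constant} are proved in Section~\ref{sec:lower}. The computations with Wick's theorem are collected in two appendices.

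\section{Preparations}\label{sec:prep}

\subsection{Scales and decomposition of the Hamiltonian}

We set
\[
\tau=N^{1/2}\min\{N_0,N^{2/3}\}^{1/4},\qquad\sigma=\max\big\{\tau,\min\{N_0,N^{5/6}\}\big\},\qquad\omega=\min\{1,N^{5/6}/N_0\},
\]
as well as $h=\beta\hat v(0)/(2N)$ and $Y=(\cN-N)/\sigma$. The numbers $\tau$ and $\sigma$ are the sizes of the fluctuations of $\cN_+$ and $\cN$. As $1\lesssim N_0\le N$ by Lemma~\ref{lem:ideal}, we have
\begin{equation}\label{eq:scales}
\delta=N^{-5/3}\sigma\tau\sim h\sigma\tau,\qquad N\lesssim\tau^2\le\omega\sigma^2,\qquad h\sigma^2\lesssim1 .
\end{equation}

Let $K=N^{2/5}$ and write $v=\hat v(0)+v_<+v_>$, where $v_<$ contains the modes $0<|p|\le K$ and $v_>$ the modes $|p|>K$. We define
\[
U[w]=\frac\beta N\sum_{i<j}w(x_i-x_j),\qquad U_<=U[v_<],\qquad U_>=U[v_>],
\]
\[
A=\sum_{p\in\Lambda^*}\theta_pa_p^*a_p,\qquad Z_0=\Tr e^{-A},\qquad W=h(\cN-m)^2+U_< .
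\]
If $2hm=h+\beta(\mu-\mu_0)$, then $\beta(\mathcal H_N-\mu\cN)=A+W+U_>-hm^2$. We use $m$ in place of $\mu$ and introduce the states
\[
G_m\propto e^{-(A+W+U_>)},\qquad J_m\propto e^{-W/2}\Gid e^{-W/2}.
\]
A sequence $m=m(N)$ is called \emph{admissible} if $|m-N|\lesssim\sigma$.

Since $\hat v\ge0$ and $v_<(0)\lesssim K^{3/2}\|v\|$, we have
\begin{equation}\label{eq:onsager}
U_<=\frac\beta{2N}\sum_{0<|p|\le K}\hat v(p)\big(|\rho_p|^2-\cN\big)\ge-CN^{-1/15}\frac{\cN}{N}.
\end{equation}
In particular, $W\ge-1$ for admissible $m$ and large $N$.

\subsection{The Bures distance}

For two states $\varrho,\varrho'$ let $d(\varrho,\varrho')=\inf\|\Psi-\Psi'\|_2$. The infimum runs over Hilbert--Schmidt operators, defined on a common auxiliary Hilbert space, with $\Psi\Psi^*=\varrho$ and $\Psi'\Psi'^*=\varrho'$. This is a metric, and $d^2$ is jointly convex and subadditive under tensor products \cite{Bur,Uhl}. The Cauchy--Schwarz inequality gives, for self-adjoint $O$,
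\begin{equation}\label{eq:bures1}
|\Tr O(\varrho-\varrho')|\le d(\varrho,\varrho')\big((\Tr O^2\varrho)^{1/2}+(\Tr O^2\varrho')^{1/2}\big),\qquad\|\varrho-\varrho'\|_1\le2d(\varrho,\varrho').
\end{equation}
If the states are only proportional to $\Psi\Psi^*$ and $\Psi'\Psi'^*$, then
\begin{equation}\label{eq:bures2}
d(\varrho,\varrho')\le2\|\Psi-\Psi'\|_2/\|\Psi'\|_2 .
\end{equation}
We also use \eqref{eq:bures2} for mixtures $\int\Psi_r\Psi_r^*\de\bP(r)$, in which case the norm is $(\int\|\Psi_r\|_2^2\de\bP)^{1/2}$.

\subsection{A consequence of the Feynman--Kac formula}

The operator $e^{-tA}$ has a positive symmetric kernel $k_t$ on the space of finite configurations in $\Lambda$. Let $(\bx_t)_{t\in[0,1]}$ be the stationary periodic process whose marginals have the densities
\[
Z_0^{-1}k_{t_2-t_1}(X_1,X_2)\cdots k_{1+t_1-t_j}(X_j,X_1).
\]
The particle number is constant along its paths, and $\E F(\bx_0)=\langle F\rangle$. Pair potentials in $L^2(\Lambda)$ belong to the Kato class, so the Feynman--Kac formula applies to them \cite{Gin,Sim}. It states that the kernel of $e^{-(A+V)/2}$ equals $k_{1/2}(X,X')$ times the expectation of $\exp(-\int_0^{1/2}V(\bx_t)\de t)$ given $(\bx_0,\bx_{1/2})=(X,X')$.

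The pair $(\bx_0,\bx_{1/2})$ has the density $k_{1/2}^2/Z_0$. For multiplication operators $V$ and $V'$, Jensen's inequality therefore yields
\begin{equation}\label{eq:FK}
\big\|e^{-(A+V)/2}-e^{-V'/2}e^{-A/2}\big\|_2^2\le Z_0\,\E\Big|e^{-\int_0^{1/2}V(\bx_t)\de t}-e^{-V'(\bx_0)/2}\Big|^2 .
\end{equation}
This holds in each particle sector separately. The same argument applies when $A$ is a harmonic oscillator on $L^2(\mathbb R)$.

\section{The Gibbs state part I: reduction to a Jastrow state}\label{sec:jastrow}

The goal of this section is the following proposition.

\begin{proposition}\label{prop:jastrow}
For admissible $m$ we have
\begin{align}
\big\|e^{-(A+W+U_>)/2}-e^{-W/2}e^{-A/2}\big\|_2^2&=o(\omega\delta^2)\,Z_0,\label{eq:jastrow}\\
\Tr\big[(1+Y^4)e^{-(A+W+U_>)}\big]&\lesssim\omega Z_0 .\label{eq:Y4}
\end{align}
\end{proposition}

\subsection{A bound for high momenta}

Let $T_>=\sum_{|k|>K/2}k^2a_k^*a_k$.

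\begin{lemma}\label{lem:high}
We have $\pm U_>\le C\beta\,(\cN/N)\,(K^{-1/2}T_>+K^{3/2})$.
\end{lemma}

\begin{proof}
Let $P$ be the one-particle projection onto momenta $|k|\le K/2$. Put $P_2=P\otimes P$ and $w=v_>(x_1-x_2)$. Then $P_2wP_2=0$, and hence
\[
w=(1-P_2)w(1-P_2)+wP_2+P_2w .
\]
H\"older's inequality and the embedding $H^{3/4}\subset L^4$ give $\pm w\le C\|v\|(1-\Delta_1)^{3/4}$. On the range of $1-P_2$ the larger of the two momenta exceeds $K/2$, and so
\[
(1+k_1^2)^{3/4}\lesssim K^{-1/2}\sum_{i=1,2}k_i^2\,\one(|k_i|>K/2).
\]
On the $n$-particle sector, the sum of the first term over all pairs is thus bounded by $CnK^{-1/2}T_>$.

The sum of $wP_2$ over all pairs equals $\frac12\sum_{|p|>K}\hat v(p)E_pE_{-p}$ with $E_p=\mathrm d\Upsilon(e^{\mathrm ip\cdot x}P)$. Let $\psi$ be a normalized $n$-particle vector and $e_p^2=\sum_{|k|\le K/2}\|a_{k+p}\psi\|^2$. The inequality $\|\mathrm d\Upsilon(X)\psi\|^2\le n\langle\psi,\mathrm d\Upsilon(X^*X)\psi\rangle$ gives $\|E_p^*\psi\|\le\sqrt n\,e_p$. Since $[E_p^*,E_p]\le n$, we also have $\|E_p\psi\|\le\sqrt n\,(e_p+1)$. Therefore $|\langle\psi,E_pE_{-p}\psi\rangle|\le ne_p(e_{-p}+1)$.

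There are $O(K^3)$ momenta with $|k|\le K/2$, and $|k+p|>K/2$ for each of them. With $\vartheta=\langle\psi,T_>\psi\rangle$, the Cauchy--Schwarz inequality gives
\[
\sum_{|p|>K}\hat v(p)e_p^2\lesssim K^{3/2}K^{-2}\vartheta,\qquad
\sum_{|p|>K}\hat v(p)e_p\lesssim(K^3K^{-2}\vartheta)^{1/2}\le K^{-1/2}\vartheta+K^{3/2}.
\]
This proves the claim.
\end{proof}

Since $\beta K^{3/2}\sim N^{-1/15}$, the lemma implies
\begin{equation}\label{eq:amplify}
tU_>\ge-\tfrac12\beta T_>-1\qquad\text{on }\{\cN\le3N\},\quad\text{for }0\le t\le N^{1/20}.
\end{equation}
The operator $A'=A-\frac12\beta T_>$ describes another ideal gas. Because $\beta K^2\sim N^{2/15}$, it has $O(N^{-\infty})$ expected particles with $|k|>K/2$, and $\Tr e^{-A'}\le2Z_0$.

\subsection{Proof of Proposition~\ref{prop:jastrow}}

\textbf{Large particle numbers.} We claim that on the sectors with $n>3N$ particles
\begin{equation}\label{eq:tail}
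W\ge\tfrac14hNn,\qquad W+U_>\ge\tfrac14hNn-\tfrac12\beta T_> .
\end{equation}
The first bound follows from \eqref{eq:onsager} and $m=N+o(N)$. If $\hat v\in\ell^1$, then $U_<+U_>\ge-C\beta n/N$, and the second bound follows in the same way. If $v\ge0$, then the full interaction $hn(n-1)+U_<+U_>$ is nonnegative, so it decreases when we multiply it by $3N/n$. By \eqref{eq:onsager} and Lemma~\ref{lem:high} it is at least $3hN(n-1)-\frac12\beta T_>-1$. Adding $hn-2hmn+hm^2$ gives \eqref{eq:tail}.

As $hN^2\sim N^{1/3}$, the min-max principle shows that these sectors contribute $O(N^{-\infty})Z_0$ to \eqref{eq:jastrow} and \eqref{eq:Y4}. From now on we restrict to $\cN\le3N$.

\medskip\noindent\textbf{Proof of \eqref{eq:Y4}.} By \eqref{eq:onsager} and \eqref{eq:amplify} we have $A+W+U_>\ge A'+h(\cN-m)^2-2$. It thus suffices to show that $(1+Y^4)e^{-h(\cN-m)^2}$ has expectation $O(\omega)$ in the Gibbs state of $A'$. In this state the occupation numbers are independent and geometric.

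If $N_0\le N^{5/6}$, the fourth moment of $\cN-N$ is $\lesssim\tau^4+N_0^4\lesssim\sigma^4$ by Lemma~\ref{lem:ideal}(a). If $N_0>N^{5/6}$, then $h\sigma^2\sim1$, and the zero mode ensures that each value of $\cN$ has probability at most $1/N_0$. The expectation is then $\lesssim\sigma/N_0=\omega$.

\medskip\noindent\textbf{Proof of \eqref{eq:jastrow}.} We apply \eqref{eq:FK} with $V=W+U_>$ and $V'=W$. Put
\[
I_1=\int_0^{1/2}\big(U_<(\bx_t)-U_<(\bx_0)\big)\de t,\qquad I_2=\int_0^{1/2}U_>(\bx_t)\de t .
\]
Since $W\ge-1$, the squared difference on the right side of \eqref{eq:FK} is bounded by a constant times
\[
I_1^2+I_2^2+e^{-2I_2}\one(I_2<-1).
\]
For $t=N^{1/20}$ the last term is at most $e^{2-t}e^{-tI_2}$. By the Cauchy--Schwarz inequality and \eqref{eq:amplify},
\[
\E\big[e^{-tI_2}\one(\cN\le3N)\big]=Z_0^{-1}\Tr\big[\one(\cN\le3N)\,e^{-(A+tU_>)/2}e^{-A/2}\big]\lesssim1 .
\]
The last term therefore contributes $O(N^{-\infty})$.

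Next, $\E I_2^2\le\langle U_>^2\rangle$, which we estimate with Lemma~\ref{lem:wickideal}. The sum of $\gamma_p$ over $|p|>K/2$ is $O(N^{-\infty})$. Hence so are $\langle U_>\rangle$ and $(\hat v_>*\gamma)_0$. For $k\ne0$ we have $(\hat v_>*\gamma)_k\lesssim N_0\hat v_>(k)+\|v_>\|\tau$, and for $|p|>K$ we have $S(p)\lesssim\tau^2$. Using \eqref{eq:scales} and $\|v_>\|\to0$, we find
\[
\langle U_>^2\rangle\lesssim h^2\tau^4\|v_>\|^2+O(N^{-\infty})=o(\omega\delta^2).
\]

It remains to show that, uniformly in $t\in[0,1]$,
\begin{equation}\label{eq:slow}
\E|U_<(\bx_t)-U_<(\bx_0)|^2=o(\omega\delta^2).
\end{equation}
By Lemmas~\ref{lem:ideal} and~\ref{lem:wickideal}, the left side is $\lesssim h^2\tau(\tau+N_0)\sum_{p\ne0}\hat v(p)^2\widetilde S(p)$. If $N_0\le N^{5/6}$, then $\widetilde S(p)\lesssim N\min\{1,|p|N^{-1/6}\}$, and the sum is $o(N)$ by dominated convergence. Since $\tau+N_0\lesssim\sigma$ and $N\lesssim\sigma\tau$, this gives \eqref{eq:slow}. If $N_0>N^{5/6}$, we use $\widetilde S(p)\le N$ and obtain the bound $O(N^{-2/3})$, whereas $\omega\delta^2\ge N^{-1/2}$. \qed

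\section{The Gibbs state part II: the upper bound}\label{sec:upper}

Let $m$ be admissible. We show below that $\langle e^{-W}\rangle\sim\omega$ in all cases. Proposition~\ref{prop:jastrow} and \eqref{eq:bures2} then give
\begin{equation}\label{eq:GJ}
d(G_m,J_m)=o(\delta),\qquad\Tr[Y^4G_m]\lesssim1 .
\end{equation}
We first compare $J_m$ with the reference states and then locate the chemical potential.

\subsection{Small condensates}\label{sec:small}

Assume that $N_0\lesssim N^{2/3}$. Then $\omega=1$, $\sigma\sim\tau$, $\delta\sim h\tau^2$, and $\sum_{p\in\Lambda^*}\gamma_p(1+\gamma_p)\sim\tau^2$. Lemma~\ref{lem:wickideal} gives
\begin{equation}\label{eq:varU}
\langle U_<\rangle\lesssim\beta\tau\lesssim1,\qquad\Var U[w]\lesssim\|w\|^2\delta^2
\end{equation}
for all $w$ as in that lemma. By Lemma~\ref{lem:ideal}(c) we also have $\langle(\cN-m)^4\rangle\lesssim\tau^4$.

The operator $W^\circ=W-\langle W\rangle$ therefore satisfies $W^\circ\ge-C$ and $\langle(W^\circ)^2\rangle\lesssim\delta^2$. It follows that $\|(e^{-W^\circ/2}-1)(\Gid)^{1/2}\|_2\lesssim\delta$, and hence
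\begin{equation}\label{eq:small}
\langle e^{-W}\rangle\sim1,\qquad d(J_m,\Gid)\lesssim\delta .
\end{equation}

\subsection{Large condensates}\label{sec:large}

Assume that $N_0\ge N^{2/3}$. Then $\tau\sim\beta^{-1}$, $\sigma=\omega N_0$ and $\delta=\sigma/N\ge N^{-1/3}$.

\subsubsection*{Coherent state decomposition}
By the gauge average of an operator $X$ we mean $\frac1{2\pi}\int_0^{2\pi}e^{\mathrm i\vartheta\cN}Xe^{-\mathrm i\vartheta\cN}\de\vartheta$. Let $G_+$ be the restriction of $\Gid$ to $\mathscr F_+$. The thermal state of a single mode is a Gaussian mixture of coherent states \cite{Gla}. Thus $\Gid$ is the gauge average of $\int\psi_r\psi_r^*\de\bP(r)$, where
\[
\psi_r=|\sqrt r\rangle\otimes G_+^{1/2}\colon\mathscr F_+\to\mathscr F,\qquad\mathrm d\bP=N_0^{-1}e^{-r/N_0}\de r\quad(r\ge0).
\]
We use the variables
\[
u=\frac{r-N_0}\sigma,\qquad\eta=\frac{m-N}\sigma,\qquad b=h\sigma^2,\qquad f(u)=\frac{1+|u|}{1+bu^2}.
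\]
Then $\mathrm d\bP=\omega e^{-1-\omega u}\one(\omega u\ge-1)\de u$, and either $\omega=1$ or $b\sim1$. In both cases
\begin{equation}\label{eq:Pint}
\int e^{-b(u-\eta)^2}\de\bP\sim\omega,\qquad\int_{|u|\ge L}f^2\de\bP\lesssim\frac\omega{1+L}\quad\text{for all }L\ge0 .
\end{equation}
Let $\bP_m$ be the probability measure proportional to $e^{-b(u-\eta)^2}\bP$. The same dichotomy shows that
\begin{equation}\label{eq:density}
\text{under $\bP_m$, the density of $u$ is $\gtrsim1$ on $[-1,1]$ and $\lesssim e^{-|u|}$ on $\mathbb R$.}
\end{equation}
We define $\Gamma_m$ as the gauge average of $\int|\sqrt r\rangle\langle\sqrt r|\otimes\GB(1)\de\bP_m$.

\begin{proposition}\label{prop:large}
For admissible $m$ we have $\langle e^{-W}\rangle\sim\omega$ and $d(J_m,\Gamma_m)\lesssim\delta$.
\end{proposition}

\subsubsection*{Expansion of the interaction}
Put $c_0=a_0-\sqrt r$, and $c_p=a_p$ for $p\ne0$. Then $U_<=\frac\beta N(r\,\mathbb Q+\sqrt r\,\mathbb C+\mathbb V)$ with
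\begin{gather*}
\mathbb Q=\frac12\sum_p\hat v_<(p)\big(2a_p^*a_p+a_p^*a_{-p}^*+a_pa_{-p}\big),\\
\mathbb C=\sum_{p,k}\hat v_<(p)\big(c_{k+p}^*c_{-p}^*c_k+\mathrm{h.c.}\big),\qquad
\mathbb V=\frac12\sum_{p,k,l}\hat v_<(p)\,c_{k+p}^*c_{l-p}^*c_lc_k .
\end{gather*}
We replace each pair of plane waves $\pm p$ by the cosine and sine modes, and we label these real modes by $p\in\Lambda^*_+$ again. Let $q_p,\pi_p$ be their position and momentum operators, so that the occupation number is $\frac12(q_p^2+\pi_p^2-1)$. With $\nu_p=\beta\hat v(p)N_0/N$ we have
\[
Q:=\frac{\beta N_0}N\,\mathbb Q=\sum_{0<|p|\le K}\nu_p\big(q_p^2-\tfrac12\big).
\]
Since $Q\ge-1$ and $\langle Q\rangle=\sum_{0<|p|\le K}\nu_p\gamma_p\lesssim1$, Jensen's inequality gives $\Tr[e^{-2sQ}G_+]\sim1$ for $s\in[0,\frac12]$.

Let $\Xi_s$ be the state proportional to $e^{-sQ}G_+e^{-sQ}$. We write $\langle\cdot\rangle_s$ for expectations in $|\sqrt r\rangle\langle\sqrt r|\otimes\Xi_s$, and $\|X\|_s=\langle X^*X\rangle_s^{1/2}$. A centered one-mode Gaussian state with uncorrelated variances $\langle q^2\rangle=a$ and $\langle\pi^2\rangle=a'$ has the kernel $\exp(-(x+y)^2/(8a)-a'(x-y)^2/2)$, up to normalization. Multiplying by $e^{-s\nu_p(x^2+y^2)}$ shows that $\Xi_s$ is quasi-free, with
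\begin{equation}\label{eq:cov}
\langle q_p^2\rangle_s=\frac{\gamma_p+\frac12}{1+4s\nu_p(\gamma_p+\frac12)},\qquad\langle\pi_p^2\rangle_s=\gamma_p+\tfrac12+s\nu_p\qquad(0<|p|\le K).
\end{equation}

We approximate $W$ by $B=b(u-\eta)^2+Q+\frac\beta N\langle\mathbb V\rangle_0$. By Lemma~\ref{lem:wick}, the last term is a bounded nonnegative number that does not depend on $r$. With $M=(\cN_0-r)+(\cN_+-N_+)$ we have $\cN-m=\sigma(u-\eta)+M$, and so
\begin{equation}\label{eq:D}
D:=W-B=2h\sigma(u-\eta)M+hM^2+\frac\beta N\big(\sigma u\,\mathbb Q+\sqrt r\,\mathbb C+\mathbb V-\langle\mathbb V\rangle_0\big).
\end{equation}

\subsubsection*{Proof of Proposition~\ref{prop:large}}
The values $r>N^{7/6}$ have $\bP$-measure at most $e^{-N^{1/6}}$. Since $W$ and $B$ are bounded from below, we may disregard them, here and in Section~\ref{sec:lowercond}. For the other values, the Poisson variable $\cN_0$ satisfies $\|(\cN_0-r)^2\|_s\lesssim1+r=o(\beta^{-2})$.

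By Lemma~\ref{lem:wick}, the terms of \eqref{eq:D} that contain $M$ or $\mathbb Q$ linearly have norm $\lesssim(1+|u|)\sigma/N$. The terms with $M^2$ and $\mathbb V-\langle\mathbb V\rangle_0$ have norm $\lesssim N^{-1/3}$. The cubic term has norm $\lesssim\sqrt r\,N^{-2/3}$. As $r\le N_0(1+|u|)$ and $\sqrt{N_0}\,N^{-2/3}\le\delta$, we obtain
\begin{equation}\label{eq:Dbound}
\|D\|_s\lesssim\delta(1+|u|)\qquad\text{for }s\in[0,\tfrac12].
\end{equation}

Let $\Psi_r=e^{-W/2}\psi_r$ and $\Phi_r=e^{-B/2}\psi_r$. Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
\Psi_r-\Phi_r=-\int_0^{1/2}e^{-(1/2-s)W}De^{-sB}\psi_r\de s .
\end{equation}
There are no domain problems, because $W$ and $Q$ are bounded relative to $(1+\cN)^2$ and $\Xi_s$ has all moments of $\cN_+$. Using $W\ge-1$ and \eqref{eq:Dbound}, we find
\begin{equation}\label{eq:PsiPhi}
\|\Psi_r-\Phi_r\|_2\lesssim\delta(1+|u|)\int_0^{1/2}e^{-sb(u-\eta)^2}\de s\lesssim\delta f(u).
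\end{equation}
Moreover, $\Phi_r\Phi_r^*$ equals $e^{-b(u-\eta)^2}|\sqrt r\rangle\langle\sqrt r|\otimes\Xi_{1/2}$ times a constant of order one that does not depend on $r$. Hence \eqref{eq:Pint} gives
\[
\int\|\Psi_r-\Phi_r\|_2^2\de\bP\lesssim\omega\delta^2,\qquad\int\|\Phi_r\|_2^2\de\bP\sim\omega .
\]
Since $W$ commutes with $\cN$, the operator $e^{-W/2}\Gid e^{-W/2}$ is the gauge average of $\int\Psi_r\Psi_r^*\de\bP$. By \eqref{eq:bures2}, the proposition follows once we have shown that
\begin{equation}\label{eq:trotter}
d\big(\Xi_{1/2},\GB(1)\big)\lesssim\beta=o(\delta).
\end{equation}

Both states in \eqref{eq:trotter} are products over the real modes. For a single mode we apply \eqref{eq:FK} to the oscillator with frequency $\theta_p$, with $V=\nu_pq^2$ and $V'=\one(|p|\le K)V$. The process $q(t)$ is Gaussian, and
\[
\E[q(0)q(t)]=\tfrac12\big(\gamma_pe^{t\theta_p}+(1+\gamma_p)e^{-t\theta_p}\big)\ge\sqrt{\gamma_p(1+\gamma_p)} .
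\]
Therefore $\E(q(t)^2-q(0)^2)^2\le4(\gamma_p+\frac12)^2-4\gamma_p(1+\gamma_p)=1$. For $|p|>K$ we use $\E q(t)^4\lesssim1$ instead. In both cases the expectation in \eqref{eq:FK} is $\lesssim\nu_p^2$, while $\E e^{-V'}\ge e^{-\nu_p(\gamma_p+1/2)}\gtrsim1$. Subadditivity gives $d^2\lesssim\sum_p\nu_p^2\lesssim\beta^2$, which is \eqref{eq:trotter}. \qed

\subsection{The chemical potential and the final upper bound}\label{sec:chem}

We use the following elementary fact twice. If the positive and negative parts of a real random variable $X$ satisfy $\E X_\pm^2\ge c$, then
\begin{equation}\label{eq:tilt}
\E[Xe^{tX}]\ge\E X+ct\quad(t\ge0),\qquad\E[Xe^{tX}]\le\E X+ct\quad(t\le0).
\end{equation}
Indeed, $x(e^{tx}-1)$ has the sign of $t$, and its modulus is at least $|t|x^2$ when $tx\ge0$.

\medskip\noindent\textbf{The reference state.} If $N_0<N^{2/3}$, we put $m_*=N$. If $N_0\ge N^{2/3}$, the law of $|z|^2$ under $g^{\mathrm{BEC}}$ is $\bP_{m_*}$ for a unique $m_*\in\mathbb R$, and $\Gamma_{\beta,N}=\Gamma_{m_*}$. We check that $m_*$ is admissible.

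The occupation numbers of $\GB(z)$ are
\[
\gamma_p^{\mathrm{Bog}}=\frac{\theta_p+\nu_p}{2\epsilon_p}\coth\frac{\epsilon_p}2-\frac12,\qquad\epsilon_p^2=\theta_p(\theta_p+2\nu_p).
\]
As in \cite[Lemma~3.4]{DNN}, the bounds $0\le\epsilon_p-\theta_p\le\nu_p$ and $1\le(\theta_p+\nu_p)/\epsilon_p\le1+\nu_p^2/\theta_p^2$ imply $|\gamma_p^{\mathrm{Bog}}-\gamma_p|\lesssim N_0/(N\beta p^4)$. The mean $\widetilde N_0$ of $r$ under $\bP_{m_*}$ thus satisfies
\begin{equation}\label{eq:N0tilde}
|\widetilde N_0-N_0|\lesssim N_0/(\beta N)\lesssim\delta\sigma .
\end{equation}
Under $\bP_N$ we have $\E u=O(b)$. This is clear from \eqref{eq:density} if $b\sim1$. If $\omega=1$, it holds because $u$ is centered under $\bP$ and $|e^{-bu^2}-1|\le bu^2$.

Now $\bP_{m_*}\propto e^{2b\eta_*u}\bP_N$ with $\eta_*=(m_*-N)/\sigma$. We apply \eqref{eq:tilt} under $\bP_N$ to $X=(r-\widetilde N_0)/\sigma=u+O(\delta)$, which is allowed by \eqref{eq:density}. Since $\delta\lesssim b$, we get $b|\eta_*|\lesssim b$. Hence $m_*$ is admissible.

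\medskip\noindent\textbf{The interacting state.} By \eqref{eq:GJ}, \eqref{eq:small} and Proposition~\ref{prop:large} we have $d(G_{m_*},\Gamma_{\beta,N})\lesssim\delta$. In the state $\Gamma_{\beta,N}$ the variable $Y$ is centered, has variance $\gtrsim1$, and has a bounded fourth moment. For $N_0<N^{2/3}$ this follows from Lemma~\ref{lem:ideal}. For $N_0\ge N^{2/3}$ it follows from \eqref{eq:density}, because $\cN_0$ is Poisson distributed given $r$ and $\cN_+$ is independent of it with fourth central moment $O(\beta^{-4})$.

By H\"older's inequality, $\Tr[Y_\pm\Gamma_{\beta,N}]\gtrsim1$. Using \eqref{eq:bures1} we conclude that
\[
|\Tr[YG_{m_*}]|\lesssim\delta,\qquad\Tr[Y_\pm^2G_{m_*}]\gtrsim1 .
\]
We have $G_m\propto e^{tY}G_{m_*}$ with $t=2h\sigma(m-m_*)$. For $|t|\lesssim\delta$ we have $|m-m_*|\lesssim\tau$, so $m$ is admissible and $G_m$ exists. By \eqref{eq:tilt}, the expectation $\Tr[YG_m]$ vanishes for some $|t|\lesssim\delta$. This zero is unique since $\Tr[\cN G_m]$ is strictly increasing in $m$.

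From now on $m$ and $t$ denote these values, so that $G_{\beta,N}=G_m$. If $N_0<N^{2/3}$, then \eqref{eq:GJ} and \eqref{eq:small} give
\begin{equation}\label{eq:upper}
d(G_{\beta,N},\Gamma_{\beta,N})\lesssim\delta .
\end{equation}
If $N_0\ge N^{2/3}$, then $\bP_m\propto e^{tu}\bP_{m_*}$, and \eqref{eq:density} and \eqref{eq:bures2} imply $d(\Gamma_m,\Gamma_{m_*})\lesssim|t|\lesssim\delta$. Together with \eqref{eq:GJ} and Proposition~\ref{prop:large}, this gives \eqref{eq:upper} again. By \eqref{eq:bures1}, the upper bound in Theorem~\ref{thm:rate} is proved.

\section{The Gibbs state part III: lower bound and leading constants}\label{sec:lower}

We abbreviate $G=G_{\beta,N}$ and $\Gamma=\Gamma_{\beta,N}$. It suffices to show that every sequence has a subsequence along which our claims hold. We may therefore assume that either $N_0\lesssim N^{2/3}$ or $N_0/N^{2/3}\to\infty$.

Let $\chi_L(x)=\max\{-L,\min\{x,L\}\}$. We have $\Tr Y(G-\Gamma)=0$ and $|Y-\chi_L(Y)|\le Y^2/L$. The fourth moment bounds, \eqref{eq:bures1} and \eqref{eq:upper} thus give
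\begin{equation}\label{eq:constraint}
|\Tr\chi_L(Y)(G-\Gamma)|\lesssim\delta/L .
\end{equation}

\subsection{Small condensates}

Let $N_0\lesssim N^{2/3}$. If we keep only the modes $|p|\le R$ of $v$ in $W^\circ/\delta$, the result has bounded fourth moment in $\Gid$ by \eqref{eq:onsager} and Lemma~\ref{lem:ideal}(c). By \eqref{eq:varU}, the remainder has second moment at most $\eps_R$. Hence $(W^\circ/\delta)^2$ is uniformly integrable.

For $x\ge-C$ we have $|e^{-x/2}-1+x/2|\lesssim\min\{|x|,x^2\}$. It follows that
\[
\big\|(e^{-W^\circ/2}-1+\tfrac12W^\circ)(\Gid)^{1/2}\big\|_2=o(\delta).
\]
Together with \eqref{eq:GJ} and $\langle W^\circ\rangle=0$, this yields
\begin{equation}\label{eq:expsmall}
\big\|G-\Gid+\tfrac12(W^\circ\Gid+\Gid W^\circ)\big\|_1=o(\delta).
\end{equation}

\medskip\noindent\textbf{The lower bound.} Let $I=\{p:|p_1|>|p_2|\}$. Put $O_1=(\cN_I-\langle\cN_I\rangle)/\tau$, and define $O_2$ in the same way with the complement $I^{\mathrm c}$. Both sets are invariant under $p\mapsto-p$. Hence $O_1$ and $O_2$ are independent in $\Gid$, and also in $\Gamma$ for either of its two definitions.

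Let $F_i=\chi_L(O_i)-\langle\chi_L(O_i)\rangle$. By \eqref{eq:expsmall} and Lemma~\ref{lem:ideal}(c), the covariance of $F_1$ and $F_2$ in the state $G$ is
\begin{equation}\label{eq:covF}
-\langle F_1F_2W^\circ\rangle+o(\delta)=-\langle O_1O_2W\rangle+O(\delta/L)+o(\delta).
\end{equation}
The diagonal part of $W$ in the occupation number basis is
\[
h(\cN-m)^2+\frac\beta{2N}\sum_{k\ne l}\hat v_<(k-l)\,a_k^*a_k\,a_l^*a_l .
\]
Using $\hat v\ge0$, Lemma~\ref{lem:ideal}(a), and the fact that $I^{\mathrm c}$ contains a mirror image of $I$, we find
\[
\langle O_1O_2W\rangle=\tau^{-2}\sum_{k\in I,\,l\in I^{\mathrm c}}\Big(2h+\frac\beta N\hat v_<(k-l)\Big)\gamma_k(1+\gamma_k)\gamma_l(1+\gamma_l)\gtrsim h\tau^2\sim\delta .
\]
For a large fixed $L$, the covariance \eqref{eq:covF} therefore has modulus $\gtrsim\delta$. The covariance in $\Gamma$ vanishes and $|F_i|\le2L$. Hence $\|G-\Gamma\|_1\gtrsim\delta$.

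\medskip\noindent\textbf{Proof of Theorem~\ref{thm:constant}(c).} Now $N_0\sim1$ and $\Gamma=\Gid$. Testing \eqref{eq:expsmall} with the sign of $W^\circ$ gives $\|G-\Gamma\|_1\ge\langle|W^\circ|\rangle-o(\delta)$. By \eqref{eq:slow},
\[
\big\|[W,(\Gid)^{1/2}]\big\|_2^2=\E|U_<(\bx_{1/2})-U_<(\bx_0)|^2=o(\delta^2).
\]
We may thus replace the correction in \eqref{eq:expsmall} by $(\Gid)^{1/2}W^\circ(\Gid)^{1/2}$, whose trace norm is at most $\langle|W^\circ|\rangle$. Consequently,
\[
\|G-\Gamma\|_1=\langle|W^\circ|\rangle+o(\delta).
\]

Consider the commuting variables $(\rho_p-\langle\rho_p\rangle)/\sqrt\Sigma$, $p\in\Lambda^*$, where $\rho_0=\cN$. By Lemma~\ref{lem:ideal}(c), their cumulants of order three and higher tend to zero. Their covariance matrix is diagonal with entries $S(p)/\Sigma$, and $|S(p)-\Sigma|\le2N_0\widetilde S(p)=o(N)$ for fixed $p$. They therefore converge jointly to the variables $\zeta_p$.

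Along a subsequence, $(m-N)/\sqrt\Sigma\to\ell$. By \eqref{eq:onsager} and \eqref{eq:varU}, we then have the joint convergence in law
\[
\frac{2N}{\beta\Sigma}W^\circ\longrightarrow\sum_{p\in\Lambda^*}\hat v(p)(|\zeta_p|^2-1)-2\ell\hat v(0)\zeta_0 ,
\]
with uniformly integrable squares. By \eqref{eq:constraint} and \eqref{eq:expsmall}, the limit is orthogonal to $\zeta_0$. Hence $\ell=0$, which proves the claim. \qed

\subsection{Large condensates}\label{sec:lowercond}

Let $N_0/N^{2/3}\to\infty$, so that $\tau=o(\sigma)$ and $\mu_0\to0$. We pass to a subsequence along which $\omega$ and $b$ converge, $\eta\to\eta_\infty$, and $t/\delta\to\ell$. By \eqref{eq:density}, the law of $u$ under $\bP_m$ converges, with all moments, to that of a non-constant random variable $\mathsf u$. We take $\mathsf u$ independent of $\phi$. In what follows, $R$ is fixed while $N\to\infty$.

\medskip\noindent\textbf{Step 1: first order expansion.} With the polynomials in \eqref{eq:MQC} we define
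\[
X_R(u,\phi)=\hat v(0)(u-\eta_\infty)\Big(\mathsf M_R-\sum_{0<|p|\le R}p^{-2}\Big)+u\,\mathsf Q_R+\sqrt{\lambda/\kappa}\;\mathsf C_R .
\]
Let $\widehat X_R$ be the normal ordered operator on $\mathscr F_+$ obtained by replacing $\hat\phi(p)$ with $\sqrt\beta\,a_p$.

In \eqref{eq:D}, the terms with $M^2$, $\mathbb V$ and $\cN_0-r$ are now $o(\delta)$. The coefficient of $\delta\beta^{3/2}\mathbb C$ is $\sqrt r/(\sigma\sqrt\beta)$, which tends to $\sqrt{\lambda/\kappa}$. Also $\beta\gamma_p\to p^{-2}$. The second part of Lemma~\ref{lem:wick} therefore gives
\begin{equation}\label{eq:DX}
\|D-\delta\widehat X_R\|_s\le\delta(1+|u|)(\eps_R+o(1)).
\end{equation}
Here and in the rest of this step, the error terms are locally uniform in $u$.

For $0<|p|\le R$ we have $\theta_p,\nu_p=O(\beta)$ and
\[
G_+^{1/2}a_p=e^{\theta_p/2}a_pG_+^{1/2},\qquad e^{-sQ}a_p=\big(a_p+s\nu_p(a_p+a_{-p}^*)\big)e^{-sQ},
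\]
with analogous identities for $a_p^*$. All moments of $\sqrt\beta\,a_p$ and $\sqrt\beta\,a_p^*$ in $\Xi_s$ are bounded. Hence
\begin{equation}\label{eq:commute}
\big\|\widehat X_Re^{-sB}\psi_r-e^{-sB}\psi_r\widehat X_R\big\|_2=O(\beta).
\end{equation}
We use \eqref{eq:DX} and \eqref{eq:commute} to replace $De^{-sB}\psi_r$ by $\delta e^{-sB}\psi_r\widehat X_R$ in \eqref{eq:duhamel}.

Next we replace $W$ by $B$ in the remaining exponential. By Duhamel's formula and \eqref{eq:Dbound}, the operator
\[
\Delta_s=\big(e^{-(1/2-s)W}-e^{-(1/2-s)B}\big)e^{-sB}
\]
satisfies $\|\Delta_s\psi_r\|_2=O(\delta)$, and it is uniformly bounded. Let $\chi=\one(\beta\cN_R\le\delta^{-1/2})$, where $\cN_R$ counts the particles with $0<|p|\le R$. The operator $\chi\widehat X_R$ has norm $O(\delta^{-3/4})$. Chebyshev's inequality gives $\|\psi_r(1-\chi)\widehat X_R\|_2=O(\delta^{1/2})$. Thus $\|\Delta_s\psi_r\widehat X_R\|_2=o(1)$.

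After one more application of \eqref{eq:commute} we arrive at
\[
\big\|\Psi_r-(1-\tfrac\delta2\widehat X_R)\Phi_r\big\|_2\le\delta f(u)(\eps_R+o(1)).
\]
By \eqref{eq:PsiPhi}, the left side is also at most $C_R\delta f(u)$ for all $u$ under consideration. The tail bound in \eqref{eq:Pint} then gives
\begin{equation}\label{eq:first}
\int\big\|\Psi_r-(1-\tfrac\delta2\widehat X_R)\Phi_r\big\|_2^2\de\bP\le\omega\delta^2(\eps_R+o(1)).
\end{equation}

\medskip\noindent\textbf{Step 2: classical representation.} By \eqref{eq:cov} we have $\beta\langle q_p^2\rangle_{1/2}\to(p^2+2\lambda\hat v(p))^{-1}$ and $\beta\langle\pi_p^2\rangle_{1/2}\to p^{-2}$. For large $N$ both variances exceed the vacuum value $\frac12$. The restriction of $\Xi_{1/2}$ to the modes $0<|p|\le R$ is therefore a mixture of coherent states $|\phi/\sqrt\beta\rangle$, with a centered Gaussian law that converges to the law of $\phi^R$.

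Let $\E_N$ be the expectation with respect to the product of this law and $\bP_m$. Let $\Pi(u,\phi)$ be the gauge average of
\[
|\sqrt r\rangle\langle\sqrt r|\otimes|\phi/\sqrt\beta\rangle\langle\phi/\sqrt\beta|\otimes\Xi_{1/2}^{>R},
\]
where the last factor is the restriction of $\Xi_{1/2}$ to $|p|>R$.

On the vector $|\phi/\sqrt\beta\rangle$, the operator $\widehat X_R$ acts as the number $X_R(u,\phi)$, up to an error of $\sqrt\beta$ times a polynomial in $|u|$ and $\|\phi\|$. Hence \eqref{eq:first} and \eqref{eq:GJ} imply
\[
\big\|G-\E_N\big[\big(1-\delta(X_R-\E_NX_R)\big)\Pi\big]\big\|_1\le\delta(\eps_R+o(1)).
\]
On the other hand, \eqref{eq:trotter} and $\bP_{m_*}\propto e^{-tu}\bP_m$ give
\[
\big\|\Gamma-\E_N\big[\big(1-t(u-\E_Nu)\big)\Pi\big]\big\|_1=o(\delta).
\]
Let $\mathsf Z_R$ be the polynomial $X_R-\ell u$ minus its mean in the limiting law. We have shown that
\begin{equation}\label{eq:explarge}
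\big\|\delta^{-1}(\Gamma-G)-\E_N[\mathsf Z_R\Pi]\big\|_1\le\eps_R+o(1).
\end{equation}

\medskip\noindent\textbf{Step 3: computation of the trace norm.} We claim that for every real polynomial $X(u,\phi)$
\begin{equation}\label{eq:norm}
\lim_{N\to\infty}\|\E_N[X\Pi]\|_1=\E|X(\mathsf u,\phi^R)| .
\end{equation}
The upper bound is the triangle inequality. For the lower bound, let $F$ be a Lipschitz function with $|F|\le1$. On the modes $|p|\le R$ we define
\[
O_F=\int F\Big(\frac{|z|^2-N_0}\sigma,\sqrt\beta\,\frac{\bar z}{|z|}\,\alpha\Big)\,|z,\alpha\rangle\langle z,\alpha|\de z\de\alpha ,
\]
where the measure is normalized so that the coherent states resolve the identity. This operator has norm at most one and commutes with $\cN$.

Its expectation in $\Pi(u,\phi)$ is the average of the factor $F(\dots)$ over $(z,\alpha)$ equal to $(\sqrt r,\phi/\sqrt\beta)$ plus a standard complex Gaussian vector. We have $\beta\to0$, and in probability $r\to\infty$ and $\sqrt r/\sigma\to0$. The expectation therefore differs from $F(u,\phi)$ by $o(1)$ in probability, and $\Tr O_F\E_N[X\Pi]\to\E[FX]$. The supremum over $F$ gives \eqref{eq:norm}.

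\medskip\noindent\textbf{The lower bound.} The numbers $\E\mathsf Q_R$ and $\E\mathsf M_R-\sum_{0<|p|\le R}p^{-2}$ converge as $R\to\infty$. Hence $\mathsf Z_R$ converges in $L^2$ to
\[
\mathsf Z=\mathsf u\,\big(\hat v(0)\mathsf M+\mathsf Q\big)-\hat v(0)\eta_\infty\mathsf M+\sqrt{\lambda/\kappa}\;\mathsf C+\ell'(\mathsf u-\E\mathsf u)
\]
for some $\ell'\in\mathbb R$. By \eqref{eq:explarge} and \eqref{eq:norm},
\begin{equation}\label{eq:limit}
\delta^{-1}\|G-\Gamma\|_1\to\E|\mathsf Z| .
\end{equation}
Suppose that $\mathsf Z=0$. Since $\mathsf u$ is non-constant and independent of $\phi$, the variable $\hat v(0)\mathsf M+\mathsf Q$ is then constant. This is impossible, because $\mathsf M$ depends on $\phi_2$ and $\mathsf Q$ does not. The limit in \eqref{eq:limit} is thus positive, and the proof of Theorem~\ref{thm:rate} is complete. \qed

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:constant}(a).} We have $Y=u+M/\sigma$ and $\|M\|_{1/2}\lesssim\tau=o(\sigma)$. Hence $\Tr[\chi_L(Y)\Pi]-\chi_L(u)\to0$ in probability. By \eqref{eq:constraint} and \eqref{eq:explarge} we get $|\E[\mathsf Z\chi_L(\mathsf u)]|\lesssim1/L$. Therefore $0=\E[\mathsf Z\mathsf u]=\ell'\Var\mathsf u$, that is, $\ell'=0$.

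For $\kappa>\kappa_{\mathrm c}$ we have $\omega\to0$ and $b\to\kappa\hat v(0)/2$. Thus $\mathsf u$ is normal with mean $\eta_\infty$ and variance $1/(\kappa\hat v(0))$. By \eqref{eq:N0tilde} and $t\to0$, its mean vanishes. Writing $\mathsf u=\xi/\sqrt{\kappa\hat v(0)}$ and using $\delta\sqrt{\beta N}\to\sqrt\kappa$, we obtain the claim from \eqref{eq:limit}. \qed

\medskip\noindent\textbf{Proof of Theorem~\ref{thm:constant}(b).} Let $\mathcal P=(-1)^{\cN_+}$. By the triangle inequality, the infimum is at least $\frac12\|G-\mathcal PG\mathcal P\|_1$. This value is attained by the state $\frac12(G+\mathcal PG\mathcal P)$.

We have $\mathcal P\Gamma\mathcal P=\Gamma$ and $\mathcal P\Pi(u,\phi)\mathcal P=\Pi(u,-\phi)$, and the law of $\phi$ is symmetric. The part of $\mathsf Z_R$ that is odd in $\phi$ is $\sqrt{\lambda/\kappa}\,\mathsf C_R$. Hence \eqref{eq:explarge} and \eqref{eq:norm} give
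\[
\tfrac12\delta^{-1}\|G-\mathcal PG\mathcal P\|_1\to\sqrt{\lambda/\kappa}\;\E|\mathsf C| .
\]
Finally, the two terms $\int(\phi_1^R)^2(v*\phi_1^R)$ and $\int(\phi_2^R)^2(v*\phi_1^R)$ in $\mathsf C_R$ are orthogonal. The variance of the second increases with $R$, and it is eventually positive if $\hat v(p)\ne0$ for some $p\ne0$. In that case $\mathsf C\ne0$. \qed

\appendix

\section{Properties of the ideal Bose gas}

We define $S(p)=\sum_k\gamma_k(1+\gamma_{k+p})$ and $\widetilde S(p)=\sum_k(\gamma_k-\gamma_{k+p})_+$, with sums over $\Lambda^*$.

\begin{lemma}\label{lem:ideal}
\begin{enumerate}[label=(\alph*)]
\item We have $N_0\gtrsim1$ and $\gamma_p\le\min\{(\beta p^2)^{-1},Ne^{-\beta p^2}\}$. For $I=\Lambda_+^*$ and for $I=\{p:|p_1|>|p_2|\}$ we have $\sum_{p\in I}\gamma_p(1+\gamma_p)\sim\tau^2$. In particular, $\gamma_p\lesssim\tau$ for $p\ne0$.
\item For $p\ne0$ we have $S(p)\lesssim\tau^2+N_0\gamma_p$, $\widetilde S(p)\le N$, and $\widetilde S(p)\lesssim|p|(N_0+N^{2/3}\ln N)$.
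\item Let $N_0\lesssim N^{2/3}$ and $j\ge2$. The joint cumulants of order $j$ of the operators $\rho_p$ in $\Gid$ are bounded by $C_j\tau^2N_0^{j-2}\lesssim\tau^j$. The same holds for the cumulants of any $\cN_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\gamma_p\le N_0e^{-\beta p^2}$, and summing over $p$ gives $N\lesssim N_0N$. Thus $N_0\gtrsim1$ and $\theta_0=\ln(1+1/N_0)\sim1/N_0$. Moreover, $\gamma_p\le1/\theta_p$, and $\gamma_p\sim1/\theta_p$ when $\theta_p\lesssim1$. With $k_0^2=\max\{1,\theta_0/\beta\}$ we find
\[
\sum_{p\ne0}\theta_p^{-2}\sim\beta^{-2}k_0^{-1}\sim\tau^2 .
\]
The momenta with $|p_1|>|p_2|$ and $|p|\le2\pi k_0$ alone contribute this order, and they satisfy $\theta_p\lesssim1$. Since $\sum\gamma_p=N\lesssim\tau^2$, the claim follows.

(b) The first bound follows from (a) and the Cauchy--Schwarz inequality, and the second is clear. The function $\widetilde S(p)=\frac12\sum_k|\gamma_k-\gamma_{k+p}|$ is subadditive in $p$. For $p=(2\pi,0,0)$ the sum defining $\widetilde S$ telescopes to $\sum_{k:k_1=0}\gamma_k\lesssim N_0+\beta^{-1}\ln N$. This gives the third bound.

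(c) By Wick's theorem, a joint cumulant of $\mathrm d\Upsilon(f_1),\dots,\mathrm d\Upsilon(f_j)$ is a finite sum of traces. In each trace the operators $f_i$ alternate with factors $\gamma$ or $1+\gamma$, and at least one factor is $\gamma$. If the $f_i$ have norm at most one, each trace is $\lesssim_j(N+\sum_p\gamma_p^2)(1+N_0)^{j-2}$. It remains to note that $N_0\lesssim\tau$.
\end{proof}

\begin{lemma}\label{lem:wickideal}
Let $w\in L^2(\Lambda)$ be real and even with $\hat w\ge0$ and $\hat w(0)=0$, and let $U=U[w]$. Then $\langle U\rangle=\frac\beta{2N}\sum_k(\hat w*\gamma)_k\gamma_k$, and for $t\in[0,1]$
\begin{align*}
\Var U&\le\frac{\beta^2}{N^2}\Big(\sum_k(\hat w*\gamma)_k^2\,\gamma_k(1+\gamma_k)+\sum_p\hat w(p)^2S(p)^2\Big),\\
\E|U(\bx_t)-U(\bx_0)|^2&\le\frac{4\beta^2}{N^2}\sum_p\hat w(p)^2S(p)\widetilde S(p).
\end{align*}
\end{lemma}

\begin{proof}
By approximation we may assume that $w$ is a trigonometric polynomial. Wick's theorem gives the formula for $\langle U\rangle$. For $C(t)=\E[U(\bx_t)U(\bx_0)]=Z_0^{-1}\Tr[Ue^{-tA}Ue^{-(1-t)A}]$ it gives
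\begin{align*}
C(t)={}&\langle U\rangle^2+\frac{\beta^2}{N^2}\sum_k(\hat w*\gamma)_k^2\,\gamma_k(1+\gamma_k)\\
&+\frac{\beta^2}{4N^2}\sum_{p,k,l}\big(\hat w(p)+\hat w(l-k-p)\big)^2\gamma_k(1+\gamma_{k+p})\gamma_l(1+\gamma_{l-p})\,e^{-t(x+y)},
\end{align*}
where $x=\theta_{k+p}-\theta_k$ and $y=\theta_{l-p}-\theta_l$. The substitution $p\mapsto l-k-p$ exchanges the two outgoing momenta. For an upper bound we may therefore replace the square by $4\hat w(p)^2$ in any sum with a nonnegative weight that is invariant under this exchange. Taking $t=0$ gives the variance bound.

The last quantity in the lemma equals $2(C(0)-C(t))$. To estimate it we use
\[
(1-e^{-t(x+y)})_+\le(1-e^{-x})_++(1-e^{-y})_+,\qquad\gamma_k(1+\gamma_{k+p})(1-e^{-x})=\gamma_k-\gamma_{k+p},
\]
and the corresponding identity for $y$.
\end{proof}

\section{Bounds in the quasi-free states \texorpdfstring{$\Xi_s$}{Xi}}

We use the notation of Section~\ref{sec:large}. The operators $\mathbb Q_R$, $\mathbb C_R$ and $\cN_R$ are obtained from $\mathbb Q$, $\mathbb C$ and $\cN_+$ by keeping the terms in which all momenta satisfy $0<|k|\le R$.

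\begin{lemma}\label{lem:wick}
Let $N_0\ge N^{2/3}$. Then $0\le\langle\mathbb V\rangle_0\lesssim N/\beta$. Uniformly in $r\ge0$ and $s\in[0,\frac12]$ we have
\[
\beta\|\mathbb Q\|_s+\beta^{3/2}\|\mathbb C\|_s+\beta^2\|\mathbb V-\langle\mathbb V\rangle_0\|_s+\beta^2\|(\cN_+-N_+)^2\|_s\lesssim1
\]
and, for fixed $R$,
\[
\beta\|\mathbb Q-\mathbb Q_R\|_s+\beta^{3/2}\|\mathbb C-\mathbb C_R\|_s+\beta\|\cN_+-N_+-\cN_R+\langle\cN_R\rangle\|_s\le\eps_R+o(1).
\]
\end{lemma}

\begin{proof}
With respect to the operators $c_k$, the state is centered, quasi-free and translation-invariant, and the mode $c_0$ is in its vacuum. In particular, nothing depends on $r$. Put $\gamma_k^s=\langle c_k^*c_k\rangle_s$, $\alpha_k^s=\langle c_kc_{-k}\rangle_s$ and $g_k=\gamma_k^s+|\alpha_k^s|$, so that $g_0=0$. By \eqref{eq:cov}, for $k\ne0$,
\[
|\gamma_k^s-\gamma_k|+|\alpha_k^s|\lesssim e_k:=\nu_k(1+\gamma_k^2)\one(|k|\le K).
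\]
We have $\sum_{|k|\le K}\nu_k\lesssim\beta K^{3/2}\lesssim1$, $\nu_k\gamma_k^2\lesssim(\beta k^4)^{-1}$ and $\beta K\lesssim1$. Consequently,
\begin{equation}\label{eq:g}
g_k\lesssim\frac1{\beta k^2},\qquad\sum_kg_k\lesssim N,\qquad\sup_k(\hat v*g)_k\lesssim\frac1\beta,\qquad\sum_{|k|>R}e_k\lesssim1+\frac1{\beta(1+R)} .
\end{equation}

\medskip\noindent\textbf{Quadratic operators.} These are sums of independent contributions of the real modes. For a set of modes, the corresponding part of $\mathbb Q$ has mean $O(\sum\hat v(p)g_p)$ and variance $O(\sum\hat v(p)^2(1+g_p)^2)$. The corresponding part of $\cN_+-N_+$ has mean $O(\sum e_p)$, and its cumulant of order $j\ge2$ is $O(\sum g_p(1+g_p)^{j-1})$. By \eqref{eq:g} and $N=o(\beta^{-2})$, all claims about $\mathbb Q$ and $\cN_+$ follow.

\medskip\noindent\textbf{Contractions between the two factors.} We expand $\langle\mathbb C^2\rangle_s$ and $\langle\mathbb V^2\rangle_s$ by Wick's theorem. A contraction conserves momentum and is bounded by $g_k$. The only exception is the contraction of $c_k$ in the left factor with $c_k^*$ in the right factor, which is bounded by $1+g_k$. Each monomial of $\mathbb V$ consists of two pairs of the form $c^*_{k\pm p}c_k$. Each monomial of $\mathbb C$ consists of one such pair and a single operator with momentum $\pm p$.

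Consider a diagram in which all contractions join the two factors. We use $\hat v(p)\hat v(p')\le\hat v(p)^2+\hat v(p')^2$ and sum over the momenta of the factor whose coefficient is squared. In each pair of this factor, at most one operator belongs to an exceptional contraction. The diagrams for $\mathbb V$ and $\mathbb C$ are thus bounded by constants times
\[
\sum_p\hat v(p)^2\Big(\sum_k(g_k+g_kg_{k+p})\Big)^2\lesssim\beta^{-4}\qquad\text{and}\qquad\sum_{p,k}\hat v(p)^2(1+g_p)(g_k+g_kg_{k+p}),
\]
respectively. In the second sum, the terms with fewer than three factors $g$ are $\lesssim N/\beta+\beta^{-2}=o(\beta^{-3})$. The others are bounded by $C\beta^{-3}$ times the convergent series
\[
\sum_{p,k,k+p\ne0}\hat v(p)^2p^{-2}k^{-2}(k+p)^{-2}.
\]
For $\mathbb C-\mathbb C_R$, only the part of this series in which some momentum exceeds $R$ occurs, and that part is $\eps_R$.

\medskip\noindent\textbf{Contractions inside a factor.} A contraction inside a pair vanishes because $p\ne0$. In $\mathbb C$, any other internal contraction leaves $c_0$ or $c_0^*$, with a coefficient $O((\hat v*g)_0)$. These diagrams are $\lesssim\beta^{-2}=o(\beta^{-3})$, and the claims about $\mathbb C$ are proved.

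In $\mathbb V$, one internal contraction leaves a quadratic operator with coefficients $O((\hat v*g)_k)$. The corresponding diagrams are bounded by a constant times
\[
\sum_k(\hat v*g)_k^2(1+g_k)^2\lesssim\|v\|^2\Big(\sum_kg_k\Big)^2+\beta^{-4}\lesssim\beta^{-4}.
\]
Hence the variance of $\mathbb V$ is $O(\beta^{-4})$. Its mean is
\[
\langle\mathbb V\rangle_s=\frac12\sum_{k,l}\hat v_<(k-l)\big(\gamma_k^s\gamma_l^s+\alpha_k^s\alpha_l^s\big).
\]
By \eqref{eq:g}, we have $0\le\langle\mathbb V\rangle_0\lesssim N/\beta$ and $|\langle\mathbb V\rangle_s-\langle\mathbb V\rangle_0|\lesssim\beta^{-1}\sum_ke_k\lesssim\beta^{-2}$. This completes the proof.
\end{proof}

\end{document}
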